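\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{S^m_b}
\newcommand{\D}{I^m_b}
\newcommand{\ellone}[2]{\lVert #1-#2\rVert_1}
\newcommand{\vt}[2]{\langle #1 #2\rangle}

\title{Discrete Budget Aggregation:\\ Short Proofs of the Impossibility Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms that combine the budget proposals of several voters into an integral allocation. Schmidt-Kraepelin, Suksompong, and Utke proved with a SAT solver that no such mechanism is anonymous, truthful, and provides justified representation. We replace their case analysis by a double-counting argument of less than a page, which uses the same parameters and does not need anonymity. We also give a short, self-contained proof of their Gibbard--Satterthwaite theorem for fractional proposals. The latter proof covers all instances with at least three alternatives, and we show that the statement fails for two.
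\end{abstract}

\section{Introduction}

Your institute has three scholarships to distribute among four research areas, and each of the three members of its board proposes a distribution. You would like every member to see at least one scholarship go to an area that she asked for. Can you promise this without giving anyone a reason to lie?

This is a question about \emph{discrete budget aggregation}, a model due to \citet{SSU25}. They constructed a class of truthful mechanisms for integral votes and established two impossibility theorems. The first says that truthfulness conflicts with \emph{justified representation (JR)} for anonymous mechanisms, so that you cannot keep your promise if you treat the board members alike. The second says that once votes may be fractional, a truthful mechanism that can return every integral allocation has a dictator.

Both statements are simple, but their proofs take effort to check. The first proof was extracted from the output of a SAT solver; by its authors' count, it involves 45 profiles and 203 applications of truthfulness. The second is a reduction to a theorem of \citet{ACS03}, whose five-page proof must be revisited to accommodate ties. In this paper, we prove both results directly from the definitions.

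\subsection{Our Contributions}

\paragraph{Integral Mechanisms.}
Our main contribution is a short proof of the JR impossibility \citep[Theorem~4]{SSU25}, for the original parameters of three voters, four alternatives, and a budget of three. We define when a voter is \emph{pivotal} in each of six symmetric situations. Two applications of truthfulness show that each situation has at most one pivotal voter, and three more show that each voter is pivotal in at least three situations. This gives $9\le 6$. Anonymity plays no role, and the same count works whenever the budget $b$ is at least three, there are more than $b$ alternatives, and $b$ divides the number of voters.

\paragraph{Fractional-Input Mechanisms.}
We prove the dictatorship theorem \citep[Theorem~7]{SSU25} without invoking any result on dictatorial domains, or the Gibbard--Satterthwaite theorem itself. The theorem was stated for $m$ alternatives and budget $b$ with $(m-1)b\ge2$. We prove it for all $m\ge3$ and all $b$, and give a counterexample for $m=2$ and any number $n\ge2$ of voters.

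\subsection{Related Work}

The closest predecessor of the JR impossibility is the theorem of \citet{Pet18} on approval-based committee elections. It does not apply here, since only special approval ballots correspond to budget proposals. \citet{DDE23} obtained a computer-aided impossibility for party-approval elections. Our individual manipulations are of the kind used by Peters and in the tables of \citet{SSU25}: a voter stops supporting an alternative and gains from the support of others. Our extension to more voters is also the usual cloning argument from this literature. What we add is the notion of a pivotal voter used below and the count, which together remove the long chains of deductions. We are not aware of an earlier proof of the JR impossibility other than the original one.

Our second proof is assembled from classical ideas. Working with the two top ranks and spreading a voter's power through triangles is the approach of \citet{ACS03}; see \citet{Sen01} and \citet{CZ23} for related two-voter arguments. Option sets were used by \citet{BP90}. Decisive coalitions come from proofs of Arrow's theorem \citep[e.g.,][]{KS72}, and have been applied to the Gibbard--Satterthwaite theorem \citep[e.g.,][]{Nin18} and to budget aggregation with fractional outputs \citep{BBG26}. Here, our contribution is to combine these ideas so that ties need no separate treatment and no passage to a domain of rankings is required.

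\section{Model and Preliminaries}

We use the model of \citet{SSU25} and write $[k]=\{1,\dots,k\}$. A set $[n]$ of voters divides a budget $b\in\mathbb N$ among a set $[m]$ of $m\ge2$ alternatives. The sets of \emph{fractional} and \emph{integral} allocations are
\[
\C=\{v\in\mathbb R_{\ge0}^m \mid \lVert v\rVert_1=b\}
\qquad\text{and}\qquad
\D=\C\cap\mathbb Z^m .
\]
A \emph{profile} $P=(p_1,\dots,p_n)$ lists one allocation, or \emph{vote}, per voter. An \emph{integral mechanism} is a function $\A:(\D)^n\to\D$, and a \emph{fractional-input mechanism} is a function $\A:(\C)^n\to\D$. We fix $n,m,b$ throughout each proof, so our results also apply when a mechanism is viewed as a family of such functions.

A voter with true vote $p$ prefers outcomes $a$ with smaller distance $\ellone{p}{a}$. Equivalently, she prefers larger \emph{utility} $u(p,a)=\sum_{j\in[m]}\min(p_j,a_j)$, since $\ellone{p}{a}=2b-2u(p,a)$.

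\paragraph{Truthfulness.}
A mechanism $\A$ is \emph{truthful} if $\ellone{p_i}{\A(P)}\le\ellone{p_i}{\A(P')}$ whenever $P'$ differs from $P=(p_1,\dots,p_n)$ only in the vote of voter $i$.

\medskip
It is well known that truthfulness extends to groups of identical voters.

\begin{lemma}\label{lem:group}
Let $\A$ be truthful. If all voters in $T\subseteq[n]$ vote $p$ in $P$, and $P'$ agrees with $P$ outside $T$, then $\ellone{p}{\A(P)}\le\ellone{p}{\A(P')}$.
\end{lemma}

\begin{proof}
Pass from $P$ to $P'$ one voter at a time. Each step replaces a vote $p$, so no step brings the outcome closer to $p$.
\end{proof}

\section{Integral Mechanisms: Proportionality}

\paragraph{Justified Representation \citep{ABC17,SSU25}.}
An integral mechanism provides \emph{JR} if, in every profile, every group of at least $n/b$ voters who all put a positive amount on some common alternative has a member with positive utility for the outcome. For $n=b$, this means that every voter has utility at least $1$.

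\medskip
We write integral allocations as unordered words with one letter per unit of budget. For instance, $xxd$ gives two units to alternative $x$ and one to alternative $d$. Utility is then the number of common letters, counted with multiplicity.

\begin{theorem}\label{thm:JR}
No integral mechanism for $n=3$, $m=4$, and $b=3$ satisfies truthfulness and JR.
\end{theorem}

\begin{proof}
Suppose that $\A$ satisfies both axioms, and denote the fourth alternative by $d$. An \emph{assignment} is one of the six orderings $(x,y,z)$ of the other three alternatives; we associate it with the profile $(xxx,yyy,zzz)$. Call a voter \emph{pivotal} for the assignment if, when she alone moves one unit of her vote to $d$, the outcome contains $d$. For example, JR implies
\begin{equation}\label{eq:pivotal}
\A(xxd,yyy,zzz)\in\{xyz,\ dyz\},
\end{equation}
and voter~$1$ is pivotal for $(x,y,z)$ exactly when this outcome is $dyz$. Renumbering the voters preserves both axioms, so it suffices to prove each of the following claims for one choice of voters.

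\medskip\noindent
\textbf{Claim 1.} \emph{Each assignment has at most one pivotal voter.}

\smallskip
Suppose that voters $1$ and $2$ are both pivotal for $(x,y,z)$, that is,
\[
\A(xxd,yyy,zzz)=dyz \qquad\text{and}\qquad \A(xxx,yyd,zzz)=xdz .
\]
In the profile $(xxd,yyd,zzz)$, voter~$1$ can obtain $xdz$ by reporting $xxx$, and voter~$2$ can obtain $dyz$ by reporting $yyy$. By truthfulness, both have utility at least $2$ in this profile. One unit of its outcome goes to $z$ by JR, so the other two units must be contained in both $xxd$ and $yyd$. But these votes share only one unit.

\medskip\noindent
\textbf{Claim 2.} \emph{Each voter is pivotal for at least half of the assignments.}

\smallskip
The assignments split into pairs $\{(x,y,z),(y,x,z)\}$, and we show that voter~$1$ is pivotal for a member of each pair. Consider the profiles
\[
P_1=(ddd,\,xyz,\,zzz),\qquad P_2=(xxd,\,xyz,\,zzz),\qquad P_3=(xxd,\,yyy,\,zzz).
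\]
By JR, $\A(P_1)$ contains $d$ and $z$, and voter~$2$ can obtain $dxz$ by reporting $xxx$. Her utility in $P_1$ is therefore at least $2$, so $\A(P_1)\in\{dxz,dyz\}$. Exchanging the names $x$ and $y$ changes neither $P_1$ nor the pair, so we may assume that $\A(P_1)=dxz$.

In $P_2$, voter~$1$ can now obtain utility $2$ by reporting $ddd$, whereas $xyz$ gives her utility $1$. Hence $\A(P_2)\ne xyz$. It follows that $\A(P_3)\ne xyz$, since otherwise voter~$2$ could obtain her ideal outcome in $P_2$ by reporting $yyy$. By \eqref{eq:pivotal}, voter~$1$ is pivotal for $(x,y,z)$.

\medskip
The number of pairs consisting of an assignment and a voter pivotal for it is at most $6$ by Claim~1 and at least $3\cdot3=9$ by Claim~2, a contradiction.
\end{proof}

Theorem~\ref{thm:JR} is Theorem~4 of \citet{SSU25} with anonymity removed. As the axiom EJR+ implies JR, it also yields their Theorem~5 with range-respect removed. The argument adapts to larger parameters as follows.

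\begin{proposition}\label{prop:general}
If $b\ge3$, $m\ge b+1$, and $b$ divides $n$, then no integral mechanism satisfies truthfulness and JR.
\end{proposition}

\begin{proof}
Given such a mechanism, define one for $b$ voters by copying each vote $n/b$ times. It is truthful by Lemma~\ref{lem:group}, and JR applied to the copies gives every voter positive utility. We may thus assume that $n=b$.

Let $d=b+1$, and let the assignments be the $b!$ orderings $(x,y,z_3,\dots,z_b)$ of $[b]$. In both claims, only voters $1$ and $2$ change their votes. Let every voter $i\ge3$ put the whole budget on $z_i$, so that JR forces the outcome to contain $Z=z_3\cdots z_b$ and again leaves two units free. Replace the votes $xxx$, $xxd$, and $xyz$ by $x^b$, $x^{b-1}d$, and $xyZ$, treat $yyy$, $yyd$, and $ddd$ likewise, and replace $z$ by $Z$ in all outcomes. The proofs of both claims apply as written, except that the lower bound on the utility of voter~$2$ in $P_1$ becomes $b-1$. We obtain $b\cdot b!/2\le b!$, contradicting $b\ge3$.
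\end{proof}

The bound on $m$ is tight: if $m\le b$, a constant mechanism that funds every alternative is truthful and provides JR.

\section{Fractional-Input Mechanisms}

\paragraph{Onto.}
A fractional-input mechanism is \emph{onto} if every element of $\D$ is the outcome of some profile.

\paragraph{Decisive and Dictatorial.}
A set $T\subseteq[n]$ is \emph{decisive} if, for every $p\in\C$ and every profile in which all members of $T$ vote $p$, the outcome is an element of $\D$ closest to $p$. The mechanism is \emph{dictatorial} if some singleton is decisive. Since $|\D|\ge2$, the empty set is not decisive, and two disjoint sets cannot both be decisive.

\begin{theorem}\label{thm:GS}
For $m\ge3$ and all $n,b\in\mathbb N$, every onto and truthful fractional-input mechanism is dictatorial.
\end{theorem}

\subsection{Adjacent Allocations}

Call $\alpha,\beta\in\D$ \emph{adjacent} if $\ellone{\alpha}{\beta}=2$; this defines a graph on $\D$. For adjacent $\alpha,\beta$, we follow \citet{SSU25} in using the vote $\vt{\alpha}{\beta}=\frac23\alpha+\frac13\beta$. No integer lies strictly between $\alpha_j$ and $\beta_j$, so the distance from this vote to any $\gamma\in\D$ is $\frac23\ellone{\alpha}{\gamma}+\frac13\ellone{\beta}{\gamma}$. This equals $\frac23$ for $\gamma=\alpha$, equals $\frac43$ for $\gamma=\beta$, and is at least $2$ otherwise. Thus, $\vt{\alpha}{\beta}$ has $\alpha$ as its unique first choice and $\beta$ as its unique second choice. For a truthful mechanism, Lemma~\ref{lem:group} gives:
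\begin{equation}\label{eq:top}\tag{$*$}
\text{if a group voting $\vt{\alpha}{\beta}$ can obtain $\beta$ by some reports, the outcome is $\alpha$ or $\beta$.}
\end{equation}

\begin{lemma}\label{lem:graph}
Let $m\ge3$. The graph on $\D$ is connected, every edge lies in a triangle, and any labeling of the edges that is constant on each triangle is constant.
\end{lemma}

\begin{proof}
Any allocation can be turned into any other by moving one unit at a time, so the graph is connected. Fix $\alpha\in\D$. For $\alpha_j>0$ and $k\ne j$, let $\alpha^{jk}$ be the neighbor obtained by moving a unit from $j$ to $k$. It forms a triangle with $\alpha$ and $\alpha^{jh}$ for any $h\notin\{j,k\}$. Given two neighbors $\alpha^{jk}$ and $\alpha^{j'k'}$, choose $h\notin\{j,j'\}$. Consecutive terms of $\alpha^{jk},\alpha^{jh},\alpha^{j'h},\alpha^{j'k'}$ are equal or form a triangle with $\alpha$. Hence all edges at $\alpha$ have the same label, and by connectivity so do all edges.
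\end{proof}

\subsection{Decisive Sets}

Fix an onto and truthful mechanism with $m\ge3$. If all voters vote $\vt{\alpha}{\beta}$, then the outcome is $\alpha$: some profile yields $\alpha$, and Lemma~\ref{lem:group} applies with $T=[n]$.

\begin{lemma}\label{lem:decisive}
For every $T\subseteq[n]$, either $T$ or $U=[n]\setminus T$ is decisive.
\end{lemma}

\begin{proof}
Let $g(p,q)$ be the outcome when $T$ votes $p$ and $U$ votes $q$. By Lemma~\ref{lem:group}, neither group can gain by misreporting. For adjacent $\alpha,\beta$, we have $g(\vt{\alpha}{\beta},\vt{\beta}{\alpha})\in\{\alpha,\beta\}$ by \eqref{eq:top}, because $T$ can obtain $\beta$ by copying $U$. Define the \emph{winner} $w(\alpha,\beta)$ to be $T$ if this outcome is $\alpha$, and $U$ if it is $\beta$.

We first show that the winner is always the same. Let $\alpha,\beta,\gamma$ form a triangle. If $w(\alpha,\beta)=T$, then:
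\begin{itemize}
\item $g(\vt{\alpha}{\beta},\vt{\beta}{\gamma})=\alpha$. Indeed, $T$ can copy $U$, so the outcome is $\alpha$ or $\beta$ by \eqref{eq:top}. If it were $\beta$, then $U$ could manipulate at $(\vt{\alpha}{\beta},\vt{\beta}{\alpha})$.
\item $g(\vt{\alpha}{\gamma},\vt{\beta}{\gamma})=\alpha$, since $T$ can obtain its first choice by reporting $\vt{\alpha}{\beta}$.
\item $g(\vt{\alpha}{\gamma},\vt{\gamma}{\alpha})=\alpha$. Otherwise the outcome is $\gamma$, and $U$ could manipulate at $(\vt{\alpha}{\gamma},\vt{\beta}{\gamma})$.
\end{itemize}
So $w(\alpha,\beta)=T$ implies $w(\alpha,\gamma)=T$. Exchanging $\beta$ and $\gamma$ gives the converse, and thus $w(\alpha,\beta)=w(\alpha,\gamma)$ in every triangle. Exchanging the roles of the groups gives $w(\alpha,\gamma)=w(\beta,\gamma)$. Altogether,
\[
w(\alpha,\beta)=w(\alpha,\gamma)=w(\beta,\gamma)=w(\beta,\alpha).
\]
Hence $w$ is a labeling of the undirected edges that is constant on triangles, and it is constant by Lemma~\ref{lem:graph}. By symmetry, assume that the winner is always $T$.

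Now fix arbitrary, possibly different, votes $Q$ for the members of $U$. Let $O\ne\emptyset$ be the set of outcomes that $T$ can obtain against $Q$ with a common vote. Suppose that $\beta\in O$ and $\alpha$ is adjacent to $\beta$. By \eqref{eq:top}, voting $\vt{\alpha}{\beta}$ against $Q$ yields $\alpha$ or $\beta$. It cannot yield $\beta$, as $U$ could then manipulate at $(\vt{\alpha}{\beta},\vt{\beta}{\alpha})$ by reporting $Q$. Thus $\alpha\in O$, and connectivity gives $O=\D$. By Lemma~\ref{lem:group}, whenever $T$ casts a common vote $p$ against $Q$, the outcome is an element of $\D$ closest to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
The set $[n]$ is decisive by Lemma~\ref{lem:decisive}. Let $i$ be the smallest index such that $[i]$ is decisive, and suppose that $\{i\}$ is not. Then none of the three sets
\[
\{1,\dots,i-1\},\qquad \{i\},\qquad \{i+1,\dots,n\}
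\]
is decisive, the last one because it is disjoint from $[i]$. By Lemma~\ref{lem:decisive}, the union of any two of them is decisive. Take a triangle $\alpha,\beta,\gamma$, and let the three sets vote $\vt{\alpha}{\beta}$, $\vt{\beta}{\gamma}$, and $\vt{\gamma}{\alpha}$, respectively. Each set can obtain its second choice by copying the vote of the next set in cyclic order. By \eqref{eq:top}, the outcome lies in $\{\alpha,\beta\}\cap\{\beta,\gamma\}\cap\{\gamma,\alpha\}=\emptyset$, a contradiction.
\end{proof}

\subsection{Two Alternatives}

The condition $(m-1)b\ge2$ in the May 2025 version of \citet{SSU25} also admits $m=2$ with $b\ge2$, although the proof given there uses a third alternative. For $n=1$, the conclusion is immediate from the axioms. In all other cases with $m=2$ it fails, by the familiar minimum rule for single-peaked preferences \citep{Mou80}.

\begin{proposition}
For $m=2$, $n\ge2$, and any $b$, there is a fractional-input mechanism that is onto, truthful, and not dictatorial.
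\end{proposition}

\begin{proof}
Let $r_i$ be the integer nearest to $p_{i,1}$, with ties rounded down, and return $(r,b-r)$ for $r=\min_i r_i$. Unanimous integral profiles show that this mechanism is onto. A voter with $r_i=r$ receives a closest integral allocation. A voter with $r_i>r$ has $p_{i,1}>r$ and cannot increase $r$, so she cannot gain either. Finally, a voter with vote $(b,0)$ receives $(0,b)$ whenever someone else votes $(0,b)$, so there is no dictator.
\end{proof}

\section{Conclusion and Future Work}

We have given elementary proofs of the two impossibility theorems of discrete budget aggregation. For integral votes, the conflict between truthfulness and JR comes down to a count: every voter must be pivotal at least half of the time, and no two voters can be pivotal at once. For fractional votes, the dictator arises from the triangles formed by adjacent allocations.

Our count gives no contradiction when $b=2$, and it does not address electorates whose size is not a multiple of $b$. It would be interesting to settle these cases. Another question is whether a similar count can replace the much larger computer proof of \citet{DDE23} for party-approval elections, where anonymity is conjectured to be unnecessary.

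\begin{thebibliography}{99}

\bibitem[Aswal et~al.(2003)]{ACS03}
Navin Aswal, Shurojit Chatterji, and Arunava Sen.
Dictatorial domains.
\emph{Economic Theory}, 22(1):45--62, 2003.

\bibitem[Aziz et~al.(2017)]{ABC17}
Haris Aziz, Markus Brill, Vincent Conitzer, Edith Elkind, Rupert Freeman, and Toby Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Barber\`a and Peleg(1990)]{BP90}
Salvador Barber\`a and Bezalel Peleg.
Strategy-proof voting schemes with continuous preferences.
\emph{Social Choice and Welfare}, 7(1):31--38, 1990.

\bibitem[Bei et~al.(2026)]{BBG26}
Xiaohui Bei, Felix Brandt, Matthias Greger, Jannik Peters, Erel Segal-Halevi, and Warut Suksompong.
Individual fairness in budget aggregation.
arXiv:2608.01228, 2026.

\bibitem[Chatterji and Zeng(2022)]{CZ23}
Shurojit Chatterji and Huaxia Zeng.
A taxonomy of non-dictatorial unidimensional domains.
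arXiv:2201.00496, 2022.

\bibitem[Delemazure et~al.(2023)]{DDE23}
Th\'eo Delemazure, Tom Demeulemeester, Manuel Eberl, Jonas Israel, and Patrick Lederer.
Strategyproofness and proportionality in party-approval multiwinner elections.
In \emph{Proceedings of AAAI}, 2023. arXiv:2211.13567.

\bibitem[Kirman and Sondermann(1972)]{KS72}
Alan Kirman and Dieter Sondermann.
Arrow's theorem, many agents, and invisible dictators.
\emph{Journal of Economic Theory}, 5(2):267--277, 1972.

\bibitem[Moulin(1980)]{Mou80}
Herv\'e Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35(4):437--455, 1980.

\bibitem[Ninjbat(2018)]{Nin18}
Uuganbaatar Ninjbat.
A missing proof of the Gibbard--Satterthwaite theorem.
\emph{Hitotsubashi Journal of Economics}, 59(1), 2018.

\bibitem[Peters(2018)]{Pet18}
Dominik Peters.
Proportionality and strategyproofness in multiwinner elections.
In \emph{Proceedings of AAMAS}, 2018. Revised version: arXiv:2104.08594.

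\bibitem[Schmidt-Kraepelin et~al.(2025)]{SSU25}
Ulrike Schmidt-Kraepelin, Warut Suksompong, and Markus Utke.
Discrete budget aggregation: Truthfulness and proportionality.
In \emph{Proceedings of IJCAI}, pages 4040--4047, 2025. Theorem numbers refer to arXiv:2505.05708.

\bibitem[Sen(2001)]{Sen01}
Arunava Sen.
Another direct proof of the Gibbard--Satterthwaite theorem.
\emph{Economics Letters}, 70(3):381--385, 2001.

\end{thebibliography}

\end{document}
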